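# Variational principles and surgery for the heat content of compact quantum graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise the heat content of a compact metric graph, at every fixed time, as the maximum of an explicit functional. We then determine what remains of the surgery principles of spectral geometry at finite times. Lengthening edges or cutting through vertices can lower the heat content by an arbitrarily large factor, but a universal law survives: the normalised heat content before the operation, at time $t$, is at most the one after the operation, at time $s$, raised to the power $\tanh(t/s)$. This exponent is optimal for all $s$ and $t$, and the law holds for any two ordered symmetric Dirichlet forms on a finite measure space. Finally, we classify the edges in whose length the heat content is monotone for all metrics and all times.

## 1. Introduction

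The spectral geometry of quantum graphs rests on variational principles. Let $\mathcal G$ be a compact metric graph, and let $\Delta$ be its Laplacian with Dirichlet conditions on a vertex set $\mathsf V_{\rm D}$ and standard conditions elsewhere. The ground state energy $\lambda_1$ minimises the Rayleigh quotient, and the torsional rigidity is
$$T(\mathcal G)=\max_{f\in H^1_0(\mathcal G)}\int_{\mathcal G}\big(2f-|f'|^2\big).$$
Transplanting test functions yields the *surgery principles* of [BKKM, MP]. For instance, lengthening an edge or cutting through a vertex can only lower $\lambda_1$ and raise $T$.

Both quantities are encoded in the *heat content*
$$\mathcal Q_t(\mathcal G):=\int_{\mathcal G}u(t,x)\,dx,\qquad u(t):=e^{t\Delta}\mathbf 1,$$
whose decay rate is $\lambda_1$ and whose time integral is $T$. Its theory on domains and manifolds goes back to [BD, BG]. On metric graphs, Bifulco and Mugnolo [BM] expressed it as a sum over paths and obtained the first comparison principles. These concern cutting loops, attaching pendant graphs, mirroring and, for small times only, lengthening an arbitrary edge. Bifulco and Täufer [BT] proved Faber–Krahn inequalities for extremal times.

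Both articles identify the lack of a variational characterisation of $\mathcal Q_t$ as the main obstacle, and in [BM] its existence is considered unlikely. We provide one and use it to develop surgery at finite times. Throughout,
$$F(y):=y^2(1-\log y^2),\qquad y\ge0 .$$

**Theorem A (Variational characterisation).** *For all $t>0$,*
$$\mathcal Q_t(\mathcal G)=\max_{(f,j)}\left\{\frac12\int_{\mathcal G}\big(F(f_0)+F(f_t)\big)-\int_0^t\!\!\int_{\mathcal G}\big(|f_r'|^2+|j_r|^2\big)\,dr\right\},$$
*where $(f_r,j_r)_{0\le r\le t}$ runs over the solutions of $\partial_r(f^2)+2(fj)'=0$ with $f\geq0$ and $f=0$ on $\mathsf V_{\rm D}$ (see Definition 3.1).*

The two terms of the action compete. Improving the connectivity of a graph raises the energy $\int|f'|^2$, but it lowers the cost $\int|j|^2$ of transporting mass. Our main result measures this competition exactly.

Write $\mathcal G\preceq\widetilde{\mathcal G}$ if for each $f\in H^1_0(\mathcal G)$ with $0\le f\le1$ there is $\tilde f\in H^1_0(\widetilde{\mathcal G})$ with $0\le \tilde f\le1$ such that
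$$\int|\tilde f'|^2\le\int|f'|^2\qquad\text{and}\qquad |\{\tilde f>y\}|\ge|\{f>y\}|\quad\text{for all }y>0 .$$
This holds whenever $\widetilde{\mathcal G}$ arises from $\mathcal G$ by cutting through vertices, lengthening edges, inserting graphs at vertices or removing Dirichlet conditions: one keeps $f$ and extends it by constants.

**Theorem B (Sharp monotonicity law).** *If $\mathcal G\preceq\widetilde{\mathcal G}$, then*
$$\frac{\mathcal Q_t(\mathcal G)}{|\mathcal G|}\le\left(\frac{\mathcal Q_s(\widetilde{\mathcal G})}{|\mathcal G|}\right)^{\tanh(t/s)}\qquad\text{for all }s,t>0. \tag{1.1}$$
*For no pair $s,t$ can the exponent be increased, even at the price of a multiplicative constant. This remains so if only edge lengthening, or only vertex cutting, is allowed.*

In particular, no inequality $\mathcal Q_{ct}(\mathcal G)\le C\mathcal Q_t(\widetilde{\mathcal G})$ holds with universal constants. The law (1.1) is not specific to graphs. We prove it for all symmetric Dirichlet forms on finite measure spaces, so it also covers elliptic operators with measurable coefficients and hitting times of reversible Markov chains.

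It remains to ask when monotonicity is exact. Identify all Dirichlet vertices to a single vertex $o$, and say that a point $x$ *screens* a point $y$ if every path from $y$ to $o$ contains $x$.

**Theorem C (Classification of monotone edges).** *Fix a combinatorial graph with Dirichlet set $\mathsf V_{\rm D}$ and without vertices of degree two, and an edge $\mathsf e$ with endpoints $a,b$. Then $\mathcal Q_t$ is nondecreasing in the length of $\mathsf e$, for all $t>0$ and all lengths of the other edges, if and only if one of the following holds:*

1. *one endpoint of $\mathsf e$ screens the other;*
2. *there is a vertex $g\notin\{a,b\}$, possibly $g=o$, such that each of $a,b$ is joined to $g$ by exactly one edge, and all remaining edges at $a$ or $b$ join $a$ to $b$.*

The first case includes bridges, loops and edges ending in $\mathsf V_{\rm D}$, where bridges are understood after the identification. Monotonicity already fails for a tree with five edges.

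Several of our methods have classical origins. Theorem A adapts the dynamic formulation of the Schrödinger problem [L, CGP], studied on metric graphs by Krautz and Pietschmann [KP], to absorbing boundaries and free marginals. The proof of (1.1) combines a lower bound of Donsker–Varadhan type [DV] with Gross's differentiation of $L^p$-norms [G, DS], run here with a decreasing exponent. Comparison of Dirichlet forms is known to control return probabilities on groups [PS] and, up to a sharp doubly logarithmic factor, uniform mixing times [K, H]. We are not aware of an earlier version of (1.1), of its optimality, or of Theorem C.

Section 2 collects preliminaries. Theorems A and B are proved in Sections 3 and 4. Section 5 contains Theorem C and two further results: replacing a pendant subgraph preserves the order of heat contents, whereas no operation that changes an effective resistance is monotone in every graph.

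## 2. Preliminaries

### 2.1. Notation

**Assumption 2.1.** The metric graph $\mathcal G$ has finitely many edges, all of finite length. Loops and parallel edges are allowed. The set $\mathsf V_{\rm D}$ consists of vertices of degree one and meets every connected component.

We write $|\mathcal G|$ for the total length and $H^1(\mathcal G)$ for the continuous, edgewise $H^1$ functions. Those vanishing on $\mathsf V_{\rm D}$ form $H^1_0(\mathcal G)$, and $-\Delta$ is associated with the form $\int|f'|^2$ on this space. Scaling all lengths by $c$ gives $\mathcal Q_t(c\mathcal G)=c\,\mathcal Q_{t/c^2}(\mathcal G)$.

The map $t\mapsto u(t)$ is smooth from $(0,\infty)$ to $H^1_0(\mathcal G)$ and is continuous in $L^2$ at $0$. If $\zeta$ is the time at which the diffusion generated by $\Delta$ is absorbed at $\mathsf V_{\rm D}$, then $u(t,x)=\mathbb P_x(\zeta>t)$; see [KPS, BT]. Hence $0<u\le1$ off $\mathsf V_{\rm D}$, and by the strong Markov property
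$$u(t,y)\ge u(t,x)\qquad\text{whenever $x$ screens $y$.} \tag{2.1}$$

The function $F$ increases on $[0,1]$ from $0$ to its global maximum $1$. Since $1+\log x\le x$,
$$F(y)+y^2\log z\le z\qquad(y\ge0,\ z>0). \tag{2.2}$$

### 2.2. Laplace transforms

For $\sigma>0$, the Laplace transform of the heat content is
$$\widehat{\mathcal Q}(\sigma)=\max_{f\in H^1_0(\mathcal G)}\int_{\mathcal G}\big(2f-\sigma f^2-|f'|^2\big). \tag{2.3}$$
The unique maximiser is $w=(\sigma-\Delta)^{-1}\mathbf 1$, the Laplace transform of $u$. It satisfies $0\le w\le1/\sigma$, and
$$h(x):=1-\sigma w(x)=\mathbb E_xe^{-\sigma\zeta}.$$

We use the following consequences of Bernstein's theorem [Fe, Chapter XIII].

- A bounded continuous function is nonnegative if and only if its Laplace transform is completely monotone (CM).
- Sums, products and finite pointwise limits of CM functions are CM.
- A CM function with a zero in $(0,\infty)$ vanishes identically.

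In particular, $w(x)$ and $h(x)$ are CM in $\sigma$.

## 3. The variational formula

**Definition 3.1.** Fix $t>0$. A pair $(f,j)$ is *admissible* if $f$ is bounded and nonnegative, $f\in C([0,t];L^2)\cap L^2(0,t;H^1_0)$, $j\in L^2((0,t)\times\mathcal G)$, and
$$\int_{\mathcal G}(f_r^2-f_0^2)\psi=2\int_0^r\!\!\int_{\mathcal G}fj\psi'\qquad\text{for all }\psi\in H^1(\mathcal G),\ r\in[0,t]. \tag{3.1}$$
We denote the functional in Theorem A by $\mathcal J(f,j)$.

**Lemma 3.2.** *Every admissible pair satisfies $\mathcal J(f,j)\le\mathcal Q_t(\mathcal G)$.*

*Proof.* Let $\varepsilon>0$, and put $p=u(r)$, $q=u(t-r)$ and
$$\psi_r=\frac12\log\frac{q+\varepsilon}{p+\varepsilon},\qquad \alpha=\frac{q'}{q+\varepsilon},\qquad\beta=\frac{p'}{p+\varepsilon}.$$
By (3.1), $r\mapsto f_r^2$ is absolutely continuous with values in $H^1(\mathcal G)^*$. Also, $r\mapsto\psi_r$ is smooth on $(0,t)$ with values in $H^1(\mathcal G)$. For a.e. $r$ we may test the heat equation with $f^2/(p+\varepsilon)\in H^1_0$, which gives
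$$\int f^2\,\frac{-\Delta p}{p+\varepsilon}=\int\big(2ff'\beta-f^2\beta^2\big), \tag{3.2}$$
and likewise for $q$ and $\alpha$. Therefore
$$\frac{d}{dr}\int f^2\psi=\int\Big(ff'(\alpha+\beta)+fj(\alpha-\beta)-\frac{f^2}4\big((\alpha+\beta)^2+(\alpha-\beta)^2\big)\Big)\le\int\big(|f'|^2+|j|^2\big).$$

Set $z=(u(t)+\varepsilon)/(1+\varepsilon)$, so that $\psi_0=-\psi_t=\frac12\log z$. The function $r\mapsto\int f_r^2\psi_r$ is continuous on $[0,t]$. Integrating in $r$ yields
$$-\int_0^t\!\!\int\big(|f'|^2+|j|^2\big)\le\frac12\int(f_0^2+f_t^2)\log z .$$
By (2.2), $\mathcal J(f,j)\le\int z$. Let $\varepsilon\to0$. ∎

**Remark 3.3.** The lemma also holds on $L^2((0,1),\omega\,dy)$, with a smooth weight $\omega>0$, for the form
$$\mathcal E(f)=\int\omega|f'|^2+\sum_kc_kf(y_k)^2,\qquad f\in H^1(0,1),\quad c_k\ge0 .$$
All integrals are then taken against $\omega\,dy$, and $\mathcal E(f_r)$ replaces $\int|f_r'|^2$. The only change in the proof is that (3.2) acquires the terms $c_kf(y_k)^2p(y_k)/(p(y_k)+\varepsilon)$, which are at most $c_kf(y_k)^2$.

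*Proof of Theorem A.* It remains to exhibit a maximiser. With $p,q$ as above, let
$$f=\sqrt{pq},\qquad j=\frac{pq'-p'q}{2f}.$$
Then $\frac d{dr}\int pq\psi=\int(pq'-p'q)\psi'=2\int fj\psi'$ for $\psi\in H^1(\mathcal G)$, and
$$|f'|^2+|j|^2=\frac12\Big(\frac qp|p'|^2+\frac pq|q'|^2\Big).$$
For smooth $\Theta$ with $\Theta(0)=0$, integration by parts gives
$$\frac d{dr}\int q\,\Theta(p)=-\int q\,\Theta''(p)|p'|^2.$$
Take $\Theta(y)=(y+\varepsilon)\log(y+\varepsilon)-\varepsilon\log\varepsilon$, integrate over $(0,t)$ and let $\varepsilon\to0$. By monotone convergence,
$$\int_0^t\!\!\int\frac qp|p'|^2=-\int u(t)\log u(t).$$
The term with $p$ and $q$ interchanged has the same integral, by time reversal. Thus $(f,j)$ is admissible and its action equals $-\int u(t)\log u(t)$. Since $f_0^2=f_t^2=u(t)$, we obtain $\mathcal J(f,j)=\int u(t)$. ∎

## 4. The monotonicity law

### 4.1. A static functional

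Restricting Theorem A to $j=0$ gives a problem that is monotone under surgery. We show that it determines the heat content up to a universal exponent.

Let $\mu$ be a nonzero finite measure on a standard Borel space $X$. Let $\mathcal E$ be a densely defined symmetric Dirichlet form on $L^2(\mu)$, with generator $L$ and semigroup $P_t$. Put $u(t)=P_t\mathbf 1$ and
$$\mathcal Q_t(\mathcal E):=\int u(t)\,d\mu,\qquad \mathcal S_t(\mathcal E):=\sup\Big\{\int F(f)\,d\mu-t\,\mathcal E(f)\ :\ f\in D(\mathcal E),\ 0\le f\le1\Big\}.$$
Small multiples of any nonzero competitor show that $\mathcal S_t>0$. By truncation, the supremum is unchanged if all bounded $f\geq0$ in $D(\mathcal E)$ are admitted.

**Theorem 4.1.** *For all $s,t>0$, and with $\theta=\tanh(t/s)$,*
$$\mathcal S_t(\mathcal E)\le\mathcal Q_t(\mathcal E)\le\mu(X)^{1-\theta}\,\mathcal S_s(\mathcal E)^{\theta}.$$

*Proof.* We need the Picone and Stroock–Varopoulos inequalities. For $v\in D(L)$ with $0\le v\le1$, bounded $f\in D(\mathcal E)$, $\varepsilon>0$ and $p\ge2$, they read
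$$\Big\langle -Lv,\frac{f^2}{v+\varepsilon}\Big\rangle\le\mathcal E(f),\qquad \langle-Lv,v^{p-1}\rangle\ge\frac{4(p-1)}{p^2}\,\mathcal E(v^{p/2}). \tag{4.1}$$
To recall their proof, write
$$\langle v-P_\delta v,\varphi\rangle=\frac12\iint(v(x)-v(y))(\varphi(x)-\varphi(y))\,dJ_\delta+\int v\varphi\,(1-P_\delta\mathbf 1)\,d\mu$$
with a symmetric positive measure $J_\delta$. Apply the elementary inequalities
$$(x-y)\Big(\frac{\xi^2}x-\frac{\eta^2}y\Big)\le(\xi-\eta)^2,\qquad (x-y)(x^{p-1}-y^{p-1})\ge\frac{4(p-1)}{p^2}\big(x^{p/2}-y^{p/2}\big)^2,$$
divide by $\delta$, and let $\delta\to0$.

*Lower bound.* By (4.1), $\frac d{dr}\int f^2\log(u(r)+\varepsilon)\,d\mu\ge-\mathcal E(f)$. Hence $-t\mathcal E(f)\le\int f^2\log z\,d\mu$, where $z=(u(t)+\varepsilon)/(1+\varepsilon)$. Now use (2.2) and let $\varepsilon\to0$.

*Upper bound.* Let $f\ge0$ be a bounded element of $D(\mathcal E)$ with $Z=\int f^2d\mu>0$. Testing $\mathcal S_s$ with $(\mathcal S_s/Z)^{1/2}f$ gives
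$$s\,\mathcal E(f)+\int f^2\log f^2\,d\mu\ge Z\log\frac Z{\mathcal S_s}. \tag{4.2}$$
For $0\le r\le t/2$, define
$$p(r)=1+e^{(2t-4r)/s},\qquad f=u(r)^{p(r)/2},\qquad Z(r)=\int u(r)^{p(r)}d\mu .$$
Then $p\geq2$ and $\dot p=-4(p-1)/s<0$. By (4.1) and (4.2), for $r>0$,
$$\dot Z=p\langle Lu,u^{p-1}\rangle+\frac{\dot p}p\int f^2\log f^2\,d\mu\le\frac{\dot p}p\Big(s\,\mathcal E(f)+\int f^2\log f^2\,d\mu\Big)\le\frac{\dot p}p\,Z\log\frac Z{\mathcal S_s}.$$
Thus $p^{-1}\log(Z/\mathcal S_s)$ is nonincreasing. We have $Z(0)=\mu(X)$, $p(t/2)=2$ and $Z(t/2)=\|u(t/2)\|_2^2=\mathcal Q_t$. Therefore
$$\log\frac{\mathcal Q_t}{\mathcal S_s}\le\frac2{1+e^{2t/s}}\log\frac{\mu(X)}{\mathcal S_s}=(1-\theta)\log\frac{\mu(X)}{\mathcal S_s}.\qquad∎$$

**Corollary 4.2.** *Inequality (1.1) holds. Moreover, if $\mathcal E,\widetilde{\mathcal E}$ are Dirichlet forms as above with $D(\mathcal E)\subset D(\widetilde{\mathcal E})$ and $\mathcal E\ge\widetilde{\mathcal E}$, then*
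$$\frac{\mathcal Q_t(\mathcal E)}{\mu(X)}\le\left(\frac{\mathcal Q_s(\widetilde{\mathcal E})}{\mu(X)}\right)^{\tanh(t/s)}\qquad\text{for all }s,t>0 .$$

*Proof.* Clearly $\mathcal S_s(\mathcal E)\le\mathcal S_s(\widetilde{\mathcal E})$. Since $F$ increases on $[0,1]$ and $F(0)=0$, also $\mathcal G\preceq\widetilde{\mathcal G}$ implies $\mathcal S_s(\mathcal G)\le\mathcal S_s(\widetilde{\mathcal G})$. In either case, apply the upper bound of Theorem 4.1 to the first object and the lower bound to the second. ∎

**Remark 4.3.** (1) Let $\Omega\subset\mathbb R^d$ be open and of finite measure, and let $A(x)$ be measurable and symmetric with $c^{-1}\le A\le c$. Put $\Lambda_A(t)=\log(|\Omega|/\mathcal Q_t)$, where $\mathcal Q_t$ is the Dirichlet heat content of $\operatorname{div}A\nabla$. Corollary 4.2 with $s=ct$ gives
$$\tanh(1/c)\,\Lambda_I(t)\le\Lambda_A(t)\le\coth(1/c)\,\Lambda_I(t)\qquad\text{for all }t>0 .$$
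The constants depend neither on $\Omega$ nor on $d$.

(2) The loss in the exponent can be traded for a doubly logarithmic delay. Put $\Lambda=\log(\mu(X)/\mathcal Q_s(\widetilde{\mathcal E}))$. Since $1-\tanh x\le2e^{-2x}$, we get $\mathcal Q_t(\mathcal E)\le e\,\mathcal Q_s(\widetilde{\mathcal E})$ whenever $e^{2t/s}\ge2\Lambda$.

### 4.2. Optimality of the exponent

We first construct a weighted model and then realise it by metric graphs. Fix $m\in\mathbb N$ and $N\ge1$, and put
$$y_k=k/m,\qquad\omega(y)=e^{Ny^2},\qquad W=\int_0^1\omega .$$
Note that $\log W=N+o(N)$ as $N\to\infty$. On $L^2((0,1),\omega\,dy)$ consider
$$\mathcal E^{\rm cut}(f)=\sum_{k=1}^m\Big(\int_{y_{k-1}}^{y_k}\omega|f'|^2+N\omega(y_k)f(y_k-)^2\Big),\qquad f\in\bigoplus_{k}H^1(y_{k-1},y_k).$$
Let $\mathcal E^{\rm glued}$ be its restriction to $H^1(0,1)$.

**Lemma 4.4.** *For fixed $m$ and $\tau>0$,*
$$\mathcal Q_{1/N}(\mathcal E^{\rm cut})\le m\,e^{2N/m},\qquad\liminf_{N\to\infty}\frac1N\log\mathcal Q_{\tau/N}(\mathcal E^{\rm glued})\ge1-\tanh\tau .$$

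*Proof.* On the $k$-th interval, integration by parts gives
$$0\le\int\omega(f'+Nyf)^2=\int\omega|f'|^2-\int\omega(N^2y^2+N)f^2+\big[Ny\,\omega f^2\big]_{y_{k-1}}^{y_k}.$$
So the $k$-th summand of $\mathcal E^{\rm cut}$ has spectrum in $[N^2y_{k-1}^2,\infty)$. The interval has mass at most $e^{Ny_k^2}$. Its heat content at time $1/N$ is therefore at most $e^{N(y_k^2-y_{k-1}^2)}\le e^{2N/m}$, which proves the first claim.

For the second claim we apply Remark 3.3 to a travelling bump. Take $\delta>0$ with $\delta<(1-\delta)/\cosh\tau$, and $0\le\chi\in C_c^\infty(-\delta,\delta)$ with $\int\chi^2=1$. For $0\le r\le\tau/N$ and a constant $c>0$, set
$$\gamma(r)=(1-\delta)\frac{\cosh(2Nr-\tau)}{\cosh\tau},\qquad f_r(y)=c\,\frac{\chi(y-\gamma(r))}{\sqrt{\omega(y)}},\qquad j_r=\frac{\dot\gamma(r)}2f_r .$$
The density $f_r^2\omega$ is supported in $(0,1)$ and is translated with velocity $\dot\gamma$, so the pair is admissible.

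In what follows, the error terms may depend on $m,\tau,\chi$, but not on $N$ or $c$. We have
$$c^{-2}\mathcal E^{\rm glued}(f_r)=\int\big(\chi'(y-\gamma)-Ny\chi(y-\gamma)\big)^2dy+N\sum_k\chi(y_k-\gamma)^2\le N^2(\gamma^2+3\delta)+O(N),$$
and $c^{-2}\int\omega|j_r|^2=\dot\gamma^2/4$. Moreover,
$$\int_0^{\tau/N}\Big(N^2\gamma^2+\frac{\dot\gamma^2}4\Big)dr=N(1-\delta)^2\tanh\tau .$$
Hence the action is at most $c^2(N\tanh\tau+3\delta\tau N+O(1))$.

At both endpoints $r=0$ and $r=\tau/N$, the bump is supported in $[1-2\delta,1]$. There
$$\int\omega F(f_r)\ge c^2\big(1-\log c^2+N(1-2\delta)^2-O(1)\big).$$
Altogether $\mathcal J\ge c^2(1-\log c^2+Y)$, where
$$Y=N\big((1-2\delta)^2-\tanh\tau-3\delta\tau\big)-O(1).$$
Choosing $c^2=e^Y$ gives $\mathcal Q_{\tau/N}(\mathcal E^{\rm glued})\ge e^Y$. Let $N\to\infty$ and then $\delta\to0$. ∎

Now fix $m$ and $N$, and let $n\in\mathbb N$ and $0<\ell\le1$. We build a graph $\mathcal G_{n,\ell}$ in three steps.

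- Divide each $[y_{k-1},y_k]$ into $n$ equal cells. Replace the cell with left endpoint $y$ by $\lceil n\omega(y)\rceil$ parallel copies of itself. This gives $m$ disjoint pumpkin chains.
- Attach to the right end of the $k$-th chain an edge of length $(nN\omega(y_k))^{-1}$ ending in a Dirichlet vertex.
- For $k<m$, join the right end of the $k$-th chain to the left end of the next one by an edge of length $\ell$.

Let $\mathcal G_n^*$ arise from $\mathcal G_{n,1}$ by gluing the two endpoints of each joining edge. Then $\mathcal G_{n,1}$ is obtained from $\mathcal G_{n,n^{-2}}$ by lengthening edges, and from $\mathcal G_n^*$ by cutting through vertices. All three graphs have length $n(W+o(1))$.

**Lemma 4.5.** *For every $t>0$, as $n\to\infty$,*
$$\tfrac1n\mathcal Q_t(\mathcal G_{n,1})\to\mathcal Q_t(\mathcal E^{\rm cut}),\qquad \tfrac1n\mathcal Q_t(\mathcal G_{n,n^{-2}})\to\mathcal Q_t(\mathcal E^{\rm glued}),\qquad\tfrac1n\mathcal Q_t(\mathcal G_n^*)\to\mathcal Q_t(\mathcal E^{\rm glued}).$$

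*Proof.* By uniqueness, the maximiser in (2.3) agrees on the parallel copies of each cell. It takes values in $[0,1/\sigma]$. On the Dirichlet edges and the joining edges, the terms $2f-\sigma f^2$ contribute $O(1)$, and the energy is minimised by affine functions. So, up to an error $O(1/n)$, the number $\frac1n\widehat{\mathcal Q}(\mathcal G_{n,\ell};\sigma)$ is the maximum of
$$\int_0^1\omega_n\big(2f-\sigma f^2-|f'|^2\big)-\sum_{k\le m}N\omega(y_k)f(y_k-)^2-\frac1{n\ell}\sum_{k<m}\big(f(y_k+)-f(y_k-)\big)^2$$
over piecewise $H^1$ functions with $0\le f\le1/\sigma$. Here $\omega_n\to\omega$ uniformly.

For $\ell=1$ the last term is $O(1/n)$. For $\mathcal G_n^*$ it is replaced by the constraint that $f$ be continuous. For $\ell=n^{-2}$, the maximisers are bounded in the piecewise $H^1$ norm and their jumps tend to zero, so weak lower semicontinuity gives the same limit as for $\mathcal G_n^*$.

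Thus the Laplace transforms converge to those of the claimed limits. Heat contents are monotone and continuous in $t$, so the continuity theorem for Laplace transforms gives pointwise convergence. ∎

*Proof of Theorem B.* Inequality (1.1) is contained in Corollary 4.2. Let $\tau=t/s$, $\theta>\tanh\tau$ and $C>0$. Choose $m$ with $\theta(1-2/m)>\tanh\tau$. By Lemma 4.4, for large $N$,
$$\frac{\mathcal Q_{\tau/N}(\mathcal E^{\rm glued})}W>C\left(\frac{\mathcal Q_{1/N}(\mathcal E^{\rm cut})}W\right)^\theta .$$
Take $\widetilde{\mathcal G}=\mathcal G_{n,1}$, and $\mathcal G=\mathcal G_{n,n^{-2}}$ or $\mathcal G=\mathcal G_n^*$. By Lemma 4.5, for large $n$,
$$\frac{\mathcal Q_{\tau/N}(\mathcal G)}{|\mathcal G|}>C\left(\frac{\mathcal Q_{1/N}(\widetilde{\mathcal G})}{|\mathcal G|}\right)^\theta .$$
Scaling both graphs by $\sqrt{sN}$ turns the times $\tau/N$ and $1/N$ into $t$ and $s$. ∎

## 5. Exact surgery principles

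### 5.1. Operations at one point

For a connected compact graph $\mathcal H$ with a marked point $v$, let $\mathcal Q_t(\mathcal H;v)$ be its heat content with a Dirichlet condition at $v$ only. The following extends the principles in [BM] for cutting loops and attaching pendant graphs.

**Proposition 5.1 (Substitution).** *Let $\mathcal K$ satisfy Assumption 2.1, and let $\mathcal G_i$ arise by attaching $\mathcal H_i$, with standard conditions, at a point $v\in\mathcal K\setminus\mathsf V_{\rm D}$. If $\mathcal Q_t(\mathcal H_1;v)\le\mathcal Q_t(\mathcal H_2;v)$ for all $t>0$, then $\mathcal Q_t(\mathcal G_1)\le\mathcal Q_t(\mathcal G_2)$ for all $t>0$.*

*Proof.* In (2.3), first maximise with $z=1-\sigma f(v)$ fixed. Since $2f-\sigma f^2=\sigma^{-1}-\sigma(f-\sigma^{-1})^2$, the graph $\mathcal H_i$ contributes $|\mathcal H_i|/\sigma-M_iz^2$, where
$$M_i=|\mathcal H_i|/\sigma-\widehat{\mathcal Q}(\mathcal H_i;v).$$
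The graph $\mathcal K$ contributes a concave quadratic $c_0+2c_1z-c_2z^2$. The optimal value of $z$ is $z_i=c_1/(c_2+M_i)$, and it equals $h_i(v)=1-\sigma w_i(v)$, where $w_i$ is the maximiser on $\mathcal G_i$. Subtracting the two maxima gives
$$\widehat{\mathcal Q}(\mathcal G_2)-\widehat{\mathcal Q}(\mathcal G_1)=\big(|\mathcal H_2|-|\mathcal H_1|\big)\frac{1-z_1z_2}\sigma+z_1z_2\big(\widehat{\mathcal Q}(\mathcal H_2;v)-\widehat{\mathcal Q}(\mathcal H_1;v)\big).$$
Letting $t\to0$ in the hypothesis shows that $|\mathcal H_2|\ge|\mathcal H_1|$. Also $(1-z_1z_2)/\sigma=w_1(v)+z_1w_2(v)$. So the right-hand side is CM. ∎

### 5.2. Operations changing a resistance

A *patch* is a compact graph without Dirichlet vertices and with two marked points $a,b$, possibly equal, such that each component contains a marked point. Isolated points are allowed as components. The *effective resistance* $R\in[0,\infty]$ of a patch is defined by
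$$R^{-1}=\inf\Big\{\int|f'|^2: f(a)=0,\ f(b)=1\Big\}.$$

**Proposition 5.2.** *Let $\mathcal H_1,\mathcal H_2$ be patches with $R_1\ne R_2$. There is a graph $\mathcal K$ with two marked points such that, after gluing the patches to $\mathcal K$ at these points, $t\mapsto\mathcal Q_t(\mathcal K\cup\mathcal H_2)-\mathcal Q_t(\mathcal K\cup\mathcal H_1)$ takes both signs.*

This applies to gluing two points, to lengthening an edge, and to unfolding parallel edges.

*Proof.* Scale the patch $\mathcal H_i$ by $\varepsilon$. Attach at $a$ and $b$ edges of lengths $3\varepsilon$ and $2\varepsilon$, respectively, ending in Dirichlet vertices. Call the resulting graph the core. Then attach at $a$ and $b$ edges of lengths $1$ and $2$, respectively, ending in standard vertices.

In (2.3), put $x=f(a)$, $y=f(b)$ and $\kappa=\sqrt\sigma$. After maximisation, the two long edges contribute
$$c_0+2\Phi_ax+2\Phi_by+O(x^2+y^2),\qquad\Phi_a=\frac{\tanh\kappa}\kappa,\quad\Phi_b=\frac{\tanh2\kappa}\kappa ,$$
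where $c_0$ does not depend on the patch.

If $E$ is the energy of $f$ on the core, then $|f|=O(\sqrt{\varepsilon E})$ there. So the quadratic error above and the terms $2f-\sigma f^2$ on the core are together $O(\varepsilon E+\varepsilon^2)$. Given $x$ and $y$, the least possible energy is
$$E=\varepsilon^{-1}\big(x^2/3+y^2/2+(x-y)^2/R_i\big).$$
Maximising over $x$ and $y$ yields
$$\widehat{\mathcal Q}_i=c_0+\varepsilon\Big(3\Phi_a^2+2\Phi_b^2-\frac{(3\Phi_a-2\Phi_b)^2}{5+R_i}\Big)+O(\varepsilon^2).$$

Hence $(\widehat{\mathcal Q}_2-\widehat{\mathcal Q}_1)/\varepsilon$ tends to a nonzero multiple of $(3\Phi_a-2\Phi_b)^2$. The function $3\Phi_a-2\Phi_b$ is negative for small $\sigma$ and positive for large $\sigma$. The limit therefore has a zero without vanishing identically, and neither it nor its negative is CM. So for small $\varepsilon$ the difference of the heat contents takes both signs. Rescale by $1/\varepsilon$. ∎

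### 5.3. A Hadamard-type formula and monotone edges

**Lemma 5.3.** *At every point $x$ of an edge $\mathsf e$,*
$$\frac{\partial\widehat{\mathcal Q}}{\partial\ell_{\mathsf e}}=w(x)+w(x)h(x)+w'(x)^2. \tag{5.1}$$
*The heat content is nondecreasing in $\ell_{\mathsf e}$ for all $t$ if and only if (5.1) is CM for every value of $\ell_{\mathsf e}$.*

*Proof.* Parametrise $\mathsf e$ by $[0,1]$. Its contribution to (2.3) becomes
$$\ell_{\mathsf e}\int_0^1(2f-\sigma f^2)-\ell_{\mathsf e}^{-1}\int_0^1|f'|^2.$$
Differentiating at the maximiser gives the mean value over $\mathsf e$ of $2w-\sigma w^2+|w'|^2$. This function is constant on $\mathsf e$, because $w''=\sigma w-1$. This proves (5.1). The last assertion follows from Section 2.2, by taking difference quotients in one direction and integrating in $\ell_{\mathsf e}$ in the other. ∎

*Proof of Theorem C.* **Sufficiency.** By Lemma 5.3, it is enough to find $x\in\mathsf e$ and an orientation of $\mathsf e$ for which $w'(x)$ is CM.

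In case 1, let $a$ screen $b$. Then $a$ screens every point of $\mathsf e$. By (2.1), the difference quotients of $w$ at $a$ into $\mathsf e$ are CM, and hence so is $w'(a)$.

In case 2, assume without loss of generality that the edge $ag$ is not longer than the edge $bg$. Let $\mathcal Y$ be the star formed by $ag$ and by the halves, adjacent to $a$, of all edges joining $a$ to $b$. Define $\iota:\mathcal Y\to\mathcal G$ by reflecting these half-edges in the midpoints of their edges, and by mapping $ag$ isometrically into $bg$ with $\iota(a)=b$.

The function $z=u\circ\iota-u$ solves the heat equation on $\mathcal Y$ with standard conditions at $a$. It vanishes initially and at the midpoints. At $g$ it is nonnegative by (2.1), because $g$ screens $\iota(g)$. Testing the equation with the negative part of $z$ shows that $z\ge0$. So the symmetric difference quotients of $w$ at the midpoint of $\mathsf e$, taken in the direction of $b$, are CM, and so is their limit.

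**Necessity.** Suppose that $\mathsf e$ is monotone for all edge lengths and that condition 1 fails. We derive condition 2.

*Step 1: a cycle through $\mathsf e$.* Choose a simple path from $a$ to $o$ that avoids $b$. Follow a simple path from $b$ to $o$ that avoids $a$ until it first meets the former one, at a vertex $g\notin\{a,b\}$. This produces a cycle consisting of an arc from $g$ to $a$, the edge $\mathsf e$, and an arc from $b$ to $g$. It also produces a path, possibly trivial, from $g$ to $o$ that meets the cycle only at $g$. Call the union of the cycle and this path the *core*, and call all other edges *outer*.

Let $A$ and $B$ be the vertex sets of the two arcs, with $g$ removed. Each $v\in A\cup B$ has degree at least three, so it carries $n_v\ge1$ outer edges, loops being counted twice.

*Step 2: shrinking the core.* Fix the lengths of the outer edges. Let $w_0$ be the maximiser in (2.3) on the outer edges, with Dirichlet conditions at all core vertices, and let $h_0=1-\sigma w_0$. Let $\Phi_v(\sigma)$ be the sum of the derivatives of $w_0$ at $v$ into the outer edges. With $\kappa=\sqrt\sigma$, an outer edge of length $\ell$ from $v$ to $v'$ contributes
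$$\frac{\cosh\kappa\ell-h_0(v')}{\sinh\kappa\ell} \tag{5.2}$$
to $\kappa\Phi_v$. Since $0\le h_0\le1$, we have $\Phi_v>0$, and $\kappa\Phi_v\to n_v$ as $\sigma\to\infty$.

Give the cycle length $\varepsilon$ and the path from $g$ to $o$ length $O(\varepsilon)$. Place each $v\in A\cup B$ at distance $\varepsilon d_v$ from $g$ along its arc. The vector $d=(d_v)$ ranges over the open convex set $D$ defined by the requirements that $d_v$ be positive and increasing along each arc, and that $d_a+d_b<1$.

As $\varepsilon\to0$, the bound $\int|w'|^2\le|\mathcal G|/\sigma$ gives $w=O(\sqrt\varepsilon)$ on the core. By the maximum principle, $w\to w_0$ on the outer edges, and the derivatives converge as well. On the cycle, parametrised by $[0,\varepsilon]$, we thus have $w(0)=w(\varepsilon)$ and
$$-w''=\sum_{v\in A\cup B}\big(\Phi_v+o(1)\big)\delta_v+O(1).$$
Solving this equation shows that, on $\mathsf e$ oriented from $a$ to $b$,
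$$w'\to I_d(\sigma):=\sum_{v\in B}d_v\Phi_v(\sigma)-\sum_{v\in A}d_v\Phi_v(\sigma).$$
By Lemma 5.3, $I_d^2$ is CM. So $I_d$ either has no zero or vanishes identically.

*Step 3: the fluxes are proportional.* The linear form $d\mapsto I_d(1)$ takes both signs on $D$. It therefore vanishes on a nonempty, relatively open subset of its kernel. By Step 2, $I_d(\sigma)=0$ on that subset for every $\sigma$. Hence all the linear forms $d\mapsto I_d(\sigma)$ are proportional. Letting $\sigma\to\infty$ identifies the ratios of their coefficients:
$$\Phi_v(\sigma)/n_v\quad\text{does not depend on }v\in A\cup B. \tag{5.3}$$
This holds for every $\sigma>0$ and for all lengths of the outer edges.

*Step 4: conclusion.* Let $\mathsf f$ be an outer edge from $v\in A\cup B$ to a vertex $v'$. Give it length $1$, and let the lengths of all other outer edges tend to infinity. Their contributions (5.2) tend to $1$.

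If $v'$ lies in the core, then $\mathsf f$ contributes $\tanh(\kappa/2)\ne1$ at each of its ends. Otherwise, the Kirchhoff condition at $v'$ gives
$$h_0(v')\to\big(\cosh\kappa+(\deg v'-1)\sinh\kappa\big)^{-1}.$$
This limit differs from $e^{-\kappa}$, because $\deg v'\neq2$. So the contribution of $\mathsf f$ again has a limit different from $1$.

In both cases $\kappa\Phi_v/n_v$ does not tend to $1$. On the other hand, the corresponding quotient does tend to $1$ at every vertex of $A\cup B$ that is not an endpoint of $\mathsf f$. By (5.3), there is no such vertex. Therefore $A\cup B=\{a,b\}$, and every outer edge at $a$ or $b$ joins $a$ to $b$. This is condition 2. ∎

**Example 5.4.** Consider the tree with five edges and two adjacent vertices of degree three. Suppose that each of these two vertices is adjacent to at least one Dirichlet leaf. The central edge satisfies neither condition of Theorem C. For suitable edge lengths, lengthening it therefore strictly lowers the heat content at some time, although it raises the heat content at all sufficiently small times by [BM, Section 6].

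## References

[BD] M. van den Berg and E. B. Davies, *Heat flow out of regions in $\mathbb R^m$*, Math. Z. 202 (1989).

[BG] M. van den Berg and P. B. Gilkey, *Heat content asymptotics of a Riemannian manifold with boundary*, J. Funct. Anal. 120 (1994).

[BKKM] G. Berkolaiko, J. B. Kennedy, P. Kurasov and D. Mugnolo, *Surgery principles for the spectral analysis of quantum graphs*, Trans. Amer. Math. Soc. 372 (2019).

[BM] P. Bifulco and D. Mugnolo, *On the heat content of compact quantum graphs*, arXiv:2502.09461.

[BT] P. Bifulco and M. Täufer, *Faber–Krahn inequality for the heat content on quantum graphs via random walk expansion*, arXiv:2501.09693.

[CGP] Y. Chen, T. T. Georgiou and M. Pavon, *On the relation between optimal transport and Schrödinger bridges: a stochastic control viewpoint*, J. Optim. Theory Appl. 169 (2016).

[DS] E. B. Davies and B. Simon, *Ultracontractivity and the heat kernel for Schrödinger operators and Dirichlet Laplacians*, J. Funct. Anal. 59 (1984).

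[DV] M. D. Donsker and S. R. S. Varadhan, *On a variational formula for the principal eigenvalue for operators with maximum principle*, Proc. Nat. Acad. Sci. USA 72 (1975).

[Fe] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[G] L. Gross, *Logarithmic Sobolev inequalities*, Amer. J. Math. 97 (1975).

[H] J. Hermon, *On sensitivity of uniform mixing times*, arXiv:1607.01672.

[K] G. Kozma, *On the precision of the spectral profile*, ALEA 3 (2007).

[KP] J. Krautz and J.-F. Pietschmann, *The Schrödinger problem on metric graphs*, arXiv:2607.00655.

[KPS] V. Kostrykin, J. Potthoff and R. Schrader, *Brownian motions on metric graphs*, J. Math. Phys. 53 (2012).

[L] C. Léonard, *A survey of the Schrödinger problem and some of its connections with optimal transport*, arXiv:1308.0215.

[MP] D. Mugnolo and M. Plümer, *On torsional rigidity and ground-state energy of compact quantum graphs*, arXiv:2112.00782.

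[PS] C. Pittet and L. Saloff-Coste, *On the stability of the behavior of random walks on groups*, J. Geom. Anal. 10 (2000).
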